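# A short proof of the optimal $L^p$ Hardy inequality for the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the $L^p$ Hardy identity of Bogdan, Jakubowski, Lenczewska and Pietruska-Pałuba, and of the sharpness of the resulting inequality. Both follow from one lemma, proved by scaling and a Gaussian integral. Sharpness becomes a pointwise comparison, valid for all $1<p<\infty$ at once, and no remainder term has to be estimated. We also correct the identity in one degenerate endpoint case.

## 1. Introduction

### The theorem

Fix $d\in\mathbb N$, $0<\alpha<\min\{2,d\}$ and $1<p<\infty$. Functions are real and Borel measurable, and their values at the origin are ignored. Put
$$
\nu(x,y)=\frac{\mathcal A}{|x-y|^{d+\alpha}},\qquad 
\mathcal A=\frac{2^\alpha\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}|\Gamma(-\frac\alpha2)|},\qquad 
d\mu=|x|^{-\alpha}dx,\qquad h_\gamma(x)=|x|^{-\gamma}.
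$$
Whenever the integrand is nonnegative, let
$$
\mathcal E(f,g)=\frac12\iint (f(x)-f(y))(g(x)-g(y))\,\nu(x,y)\,dx\,dy\in[0,\infty].
$$
Write $a^{\langle k\rangle}=|a|^k\operatorname{sgn}a$ and
$$
F_p(a,b)=|b|^p-|a|^p-pa^{\langle p-1\rangle}(b-a).
$$
By convexity, $F_p\ge0$. The Sobolev–Bregman form, the Hardy integral and the remainder are
$$
\mathcal E_p[u]=\mathcal E(u^{\langle p-1\rangle},u),\qquad H[u]=\int|u|^p\,d\mu,
$$
$$
R_\beta[u]=\frac1p\iint F_p\Big(\frac{u(x)}{h_\beta(x)},\frac{u(y)}{h_\beta(y)}\Big)h_\beta(x)^{p-1}h_\beta(y)\,\nu(x,y)\,dx\,dy .
$$
Finally, let $\beta_*=(d-\alpha)/p$ and
$$
\kappa_\gamma=\frac{2^\alpha\,\Gamma(\frac{\gamma+\alpha}2)\,\Gamma(\frac{d-\gamma}2)}{\Gamma(\frac\gamma2)\,\Gamma(\frac{d-\alpha-\gamma}2)}\quad(0<\gamma<d-\alpha),\qquad \kappa_0=\kappa_{d-\alpha}=0 .
$$
The formula shows that $\kappa_\gamma$ is continuous on $[0,d-\alpha]$, is positive inside this interval, and satisfies $\kappa_{d-\alpha-\gamma}=\kappa_\gamma$. We use the convention $0\cdot\infty=0$.

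**Theorem** ([4, Theorems 1 and 2]).

**(a)** *Let $0\le\beta\le\min\{d-\alpha,\frac{d-\alpha}{p-1}\}$ and $u\in L^p(\mathbb R^d)$. Then*
$$
\mathcal E_p[u]=\frac{\kappa_{(p-1)\beta}+(p-1)\kappa_\beta}{p}\,H[u]+R_\beta[u], \tag{1}
$$
*unless the four conditions $p=2$, $\beta=d-\alpha$, $d<2\alpha$, $H[u]=\infty$ all hold.*

**(b)** *For every $u\in L^p(\mathbb R^d)$ we have $\mathcal E_p[u]\ge\kappa_{\beta_*}H[u]$.*

**(c)** *The constant $\kappa_{\beta_*}$ in (b) cannot be increased.*

The exception in (a) is not stated in [4], but it is necessary. In that case the first term on the right of (1) is $0\cdot\infty$, and the appendix gives a counterexample. If that product is read as $\infty$ instead, then (1) holds there too, because both sides are infinite by (b).

### Earlier proofs

For $p=2$, the sharp inequality is due to Herbst [8]. The identity for $p=2$ is due to Frank, Lieb and Seiringer [6] and, on all of $L^2$, to Bogdan, Dyda and Kim [1].

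For general $p$, the proof of (1) in [4] goes through the $\alpha$-stable semigroup. It uses an upper bound and the small-time asymptotics of the heat kernel. It also takes from [1] a representation of $h_\beta$ by that kernel, the supermedian property of $h_\beta$, and the value of $\kappa_\beta$. Sharpness is the longer part [4, Section 4]. It uses a second decomposition of $\mathcal E_p$, two lemmas estimating singular integrals, a three-piece test function and a splitting into six regions. This covers $p>2$. The range $p<2$ follows by duality, and $p=2$ is quoted from the literature.

Later work avoids the semigroup by truncating the kernel, as Frank and Seiringer [7] did for Sobolev forms.

- Kijaczko and Lenczewska [9] treat continuous compactly supported functions on a half-space, using a known principal value formula for powers. They prove sharpness by estimating the remainder over six regions.
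- Bogdan, Dyda and Szczukiewicz [2] use a dilation-invariant truncation for $d=1$ and $u\in L^p(\mu)$. They allow general homogeneous kernels. They also prove criticality, which is stronger than sharpness, by inserting approximate ground states into the identity. A discrete version appears in [3].

### What is new

The dilation-invariant truncation below is a $d$-dimensional version of the one in [2], and the expansion of $F_p$ in Section 3 is the algebra common to [2, 4, 9]. The simplification comes from two steps.

1. **The constant.** We pair $h_\gamma$ with radially nonincreasing functions, which makes the integrand nonnegative. Monotone convergence and a Gaussian integral then give both the convergence of the truncated constants and their limit, in every dimension. No heat kernel, Fourier transform or principal value formula is needed.
2. **Sharpness.** The same lemma and one pointwise inequality give
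$$
\mathcal E_p[u]\le \frac{\beta_*}{\gamma}\,\kappa_\gamma\,H[u]\qquad\text{for } u=(h_\gamma-1)_+,\quad 0<\gamma<\beta_* .
$$
This proves (c) without using the identity, estimating a singular integral, or distinguishing ranges of $p$.

Writing a power as a mixture of Gaussians is a classical device; see [10, Section 5.9]. Truncated powers are the customary test functions for local Hardy inequalities.

No result from the references is used in the proofs. We need only the basic theorems of integration and Euler's Gamma and Beta integrals.

## 2. The lemma

For $0<\varepsilon<1$ let
$$
\nu_\varepsilon(x,y)=\nu(x,y)\,\mathbf 1_{\{|x-y|>\varepsilon(|x|+|y|)\}} .
$$
This kernel is symmetric, invariant under orthogonal maps, and homogeneous of degree $-d-\alpha$. As $\varepsilon\downarrow0$, it increases to $\nu$ off the diagonal. Fix a unit vector $e$ and put
$$
m_\varepsilon(\gamma)=\int|z|^{-\gamma}\nu_\varepsilon(e,z)\,dz,\qquad k_\varepsilon(\gamma)=m_\varepsilon(0)-m_\varepsilon(\gamma)\qquad(0\le\gamma\le d-\alpha).
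$$
These are finite and continuous in $\gamma$, because $\nu_\varepsilon(e,z)\le C_\varepsilon(1+|z|)^{-d-\alpha}$ and $|z|^{-\gamma}\le 1+|z|^{\alpha-d}$. The substitution $y=|x|z$ gives
$$
\int h_\gamma(y)\,\nu_\varepsilon(x,y)\,dy=m_\varepsilon(\gamma)\,h_\gamma(x)\,|x|^{-\alpha}\qquad(x\ne0). \tag{2}
$$

**Lemma.** *For $0\le\gamma\le d-\alpha$ we have $k_\varepsilon(\gamma)\to\kappa_\gamma$ as $\varepsilon\downarrow 0$. Moreover, if $0<\gamma<d-\alpha$ and $g\ge0$ is a nonincreasing function of $|x|$ with $0<\int gh_\gamma\,d\mu<\infty$, then*
$$
\mathcal E(g,h_\gamma)=\kappa_\gamma\int g\,h_\gamma\,d\mu . \tag{3}
$$

*Proof.* Let $0<\gamma<d-\alpha$, write $h=h_\gamma$, and take $g$ as stated. By (2), both $g(x)h(x)$ and $g(x)h(y)$ are integrable against $\nu_\varepsilon\,dx\,dy$. Symmetry and (2) therefore give
$$
\frac12\iint(g(x)-g(y))(h(x)-h(y))\,\nu_\varepsilon(x,y)\,dx\,dy=k_\varepsilon(\gamma)\int gh\,d\mu .
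$$
The integrand on the left is nonnegative, since $g$ and $h$ are both nonincreasing in $|x|$. By monotone convergence,
$$
0\le k_\varepsilon(\gamma)\ \uparrow\ \frac{\mathcal E(g,h)}{\int gh\,d\mu}\qquad(\varepsilon\downarrow0). \tag{4}
$$
In particular, the quotient does not depend on $g$. We compute it for $g=G_1$, where $G_t(x)=e^{-t|x|^2}$.

Let $\omega=\pi^{d/2}/\Gamma(\frac d2)$, so that $\int f(|z|^2)\,dz=\omega\int_0^\infty f(s)s^{d/2-1}ds$. The denominator in (4) is
$$
\int G_1h\,d\mu=\omega\,\Gamma\big(\tfrac{d-\alpha-\gamma}2\big). \tag{5}
$$
For the numerator we use
$$
\int G_1(x)G_t(x+z)\,dx=\Big(\frac{\pi}{1+t}\Big)^{d/2}e^{-\frac{t}{1+t}|z|^2},\qquad
\int_0^\infty\frac{1-e^{-\lambda s}}{s^{1+\alpha/2}}\,ds=|\Gamma(-\tfrac\alpha2)|\,\lambda^{\alpha/2}.
$$
The first formula follows by completing the square, and the second by integrating by parts. Put $y=x+z$ in the definition of $\mathcal E$ and integrate in $x$ first. This yields
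$$
\mathcal E(G_1,G_t)=\mathcal A\Big(\frac{\pi}{1+t}\Big)^{d/2}\int\frac{1-e^{-\frac t{1+t}|z|^2}}{|z|^{d+\alpha}}\,dz
=2^\alpha\omega\,\Gamma\big(\tfrac{d+\alpha}2\big)\frac{t^{\alpha/2}}{(1+t)^{(d+\alpha)/2}} .
$$
Now $h=\Gamma(\frac\gamma2)^{-1}\int_0^\infty G_t\,t^{\gamma/2-1}dt$, and the integrand of $\mathcal E(G_1,G_t)$ is nonnegative. By Tonelli's theorem and the Beta integral,
$$
\mathcal E(G_1,h)=\frac{2^\alpha\omega\,\Gamma(\frac{d+\alpha}2)}{\Gamma(\frac\gamma2)}\int_0^\infty\frac{t^{(\gamma+\alpha)/2-1}}{(1+t)^{(d+\alpha)/2}}\,dt
=\frac{2^\alpha\omega\,\Gamma(\frac{\gamma+\alpha}2)\Gamma(\frac{d-\gamma}2)}{\Gamma(\frac\gamma2)} .
$$
Dividing by (5), we see that the quotient in (4) equals $\kappa_\gamma$. This proves both claims for $0<\gamma<d-\alpha$.

By continuity, the bounds $0\le k_\varepsilon(\gamma)\le\kappa_\gamma$ extend to $\gamma=0$ and $\gamma=d-\alpha$. At these two points they give $k_\varepsilon(\gamma)=0=\kappa_\gamma$. ∎

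## 3. The identity and the inequality

Since $F_p(a,b)+F_p(b,a)=p(a-b)(a^{\langle p-1\rangle}-b^{\langle p-1\rangle})$, the symmetry of $\nu$ gives $R_0[u]=\mathcal E_p[u]$ for every $u$. This is (1) for $\beta=0$.

**The case $H[u]<\infty$.** Let $\beta$ be as in (a) and write $h=h_\beta$. Let $R^\varepsilon_\beta$ denote $R_\beta$ with $\nu_\varepsilon$ in place of $\nu$. By the definition of $F_p$,
$$
F_p\Big(\frac{u(x)}{h(x)},\frac{u(y)}{h(y)}\Big)h(x)^{p-1}h(y)
=|u(y)|^p\frac{h(x)^{p-1}}{h(y)^{p-1}}+(p-1)|u(x)|^p\frac{h(y)}{h(x)}-p\,u(x)^{\langle p-1\rangle}u(y).
$$
Integrate against $\nu_\varepsilon$, using (2) with $\gamma=(p-1)\beta$ and with $\gamma=\beta$:
$$
R_\beta^\varepsilon[u]=\frac{m_\varepsilon((p-1)\beta)+(p-1)m_\varepsilon(\beta)}p\,H[u]-\iint u(x)^{\langle p-1\rangle}u(y)\,\nu_\varepsilon(x,y)\,dx\,dy .
$$
The last integral converges absolutely, by $|u(x)|^{p-1}|u(y)|\le|u(x)|^p+|u(y)|^p$ and (2) with $\gamma=0$. It does not depend on $\beta$. Comparing with the same formula for $\beta=0$, we get
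$$
R_0^\varepsilon[u]=\frac{k_\varepsilon((p-1)\beta)+(p-1)k_\varepsilon(\beta)}p\,H[u]+R^\varepsilon_\beta[u].
$$
Let $\varepsilon\downarrow0$. Since $F_p\ge0$, monotone convergence and the Lemma give (1).

For $\beta=\beta_*$ we have $(p-1)\beta_*=d-\alpha-\beta_*$, so the coefficient in (1) equals $\kappa_{\beta_*}$. Thus (b) holds when $H[u]<\infty$.

**The case $H[u]=\infty$.** Let $u\in L^p$ and $u_n=\max\{-n,\min\{u,n\}\}$. Since $\alpha<d$,
$$
H[u_n]\le n^p\mu(\{|x|\le1\})+\|u\|_p^p<\infty .
$$
Truncation does not increase the absolute increments of $u$ or of $u^{\langle p-1\rangle}$. Hence
$$
\mathcal E_p[u]\ge\mathcal E_p[u_n]\ge\kappa_{\beta_*}H[u_n]\to\infty .
$$
This completes the proof of (b). It also shows that both sides of (1) are infinite whenever the coefficient of $H[u]$ is positive.

That coefficient vanishes only if $\beta$ and $(p-1)\beta$ both lie in $\{0,d-\alpha\}$. This means either $\beta=0$, which was treated above, or $p=2$ and $\beta=d-\alpha$. The resulting $0\cdot\infty$ case is settled in the appendix. ∎

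## 4. Sharpness

Let $0<\gamma<\beta_*$, and put
$$
h=h_\gamma,\qquad u=(h-1)_+ .
$$
We have $u^p\le u^{p-1}h\le|x|^{-p\gamma}\mathbf 1_{\{|x|<1\}}$ and $p\gamma<d-\alpha$. Therefore $u\in L^p$, $0<H[u]<\infty$, and (3) applies to $g=u^{p-1}$.

If $|x|\le|y|$, then
$$
0\le u(x)-u(y)\le h(x)-h(y)\qquad\text{and}\qquad u(x)^{p-1}-u(y)^{p-1}\ge0 .
$$
Comparing integrands and using (3), we obtain
$$
\mathcal E_p[u]=\mathcal E(u^{p-1},u)\le\mathcal E(u^{p-1},h)=\kappa_\gamma\int u^{p-1}h\,d\mu . \tag{6}
$$
The function $r^{d-\alpha}(r^{-\gamma}-1)^p$ tends to $0$ at both ends of $(0,1)$, so its derivative has integral zero. In polar coordinates this says that
$$
(d-\alpha)\int u^p\,d\mu=p\gamma\int u^{p-1}h\,d\mu .
$$
Thus (6) reads
$$
\frac{\mathcal E_p[u]}{H[u]}\le\frac{\beta_*}{\gamma}\,\kappa_\gamma .
$$
The right side tends to $\kappa_{\beta_*}$ as $\gamma\uparrow\beta_*$. This proves (c). ∎

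**Remark (smooth test functions).** The application to Feynman–Kac semigroups in [4] needs sharpness among nonnegative $C_c^\infty$ functions. There it requires a separate mollification argument, whereas here it is immediate.

Take $\chi_n\in C_c^\infty((0,\infty))$ with $0\le\chi_n\uparrow1$, and put $w_n(x)=\int_0^{u(x)}\chi_n(s)\,ds$. This function is constant near the origin and vanishes near and outside the unit sphere, so $w_n\in C_c^\infty(\mathbb R^d)$. It is nonincreasing in $|x|$, its increments are bounded by those of $h$, and $0\le w_n\uparrow u$. As in (6),
$$
\mathcal E_p[w_n]\le\kappa_\gamma\int w_n^{p-1}h\,d\mu\le\frac{\beta_*}\gamma\,\kappa_\gamma H[u],
$$
while $H[w_n]\uparrow H[u]$.

## Appendix. The product $0\cdot\infty$ at $p=2$, $\beta=d-\alpha$

This case plays no role in (b) or (c). Let $p=2$, $h=h_{d-\alpha}$, $u\in L^2$ and $v=u/h$, so that
$$
R:=R_{d-\alpha}[u]=\frac12\iint(v(x)-v(y))^2h(x)h(y)\,\nu(x,y)\,dx\,dy .
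$$
If $H[u]=\infty$, then $\mathcal E_2[u]=\infty$ by (b). So the remaining content of (1) is that $H[u]=\infty$ implies $R=\infty$.

**This is true if $d\ge2\alpha$.** Suppose that $R<\infty$. For $k\ge0$, let $a_k$ be the root mean square of $v$ over $S_k=\{2^{-k-1}<|x|\le2^{-k}\}$. Let $\lambda=2^{(d-\alpha)/2}>1$. With constants independent of $k$,
$$
\int_{S_k}u^2\,dx\asymp2^{k(d-2\alpha)}a_k^2,\qquad \int_{S_k}u^2\,d\mu\asymp\lambda^{2k}a_k^2 .
$$
Since $u\in L^2$ and $d\ge 2\alpha$, the first relation gives $a_k\to0$.

On $S_k\times S_{k+1}$ we have $h(x)h(y)\nu(x,y)\ge c\,\lambda^{2k}/(|S_k||S_{k+1}|)$. By the triangle inequality in $L^2$, the mean of $(v(x)-v(y))^2$ over this set is at least $(a_k-a_{k+1})^2$. Hence the numbers $b_k=\lambda^k|a_k-a_{k+1}|$ satisfy $\sum_k b_k^2\le CR<\infty$.

Since $a_k\to0$, telescoping gives $\lambda^ka_k\le\sum_{j\ge0}\lambda^{-j}b_{k+j}$. By Minkowski's inequality, $(\lambda^ka_k)\in\ell^2$. Therefore
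$$
H[u]\le\|u\|_2^2+C\sum_k\lambda^{2k}a_k^2<\infty .
$$
This completes the proof of (a).

**It is false if $d<2\alpha$.** Take $v(x)=\min\{1,(2-|x|)_+\}$ and $u=vh$. Then $u\in L^2$, because $2(d-\alpha)<d$. Also $H[u]\ge\int_{|x|<1}|x|^{\alpha-2d}dx=\infty$.

By symmetry, $R$ can be computed on the set $|x|\le|y|$. There the integrand vanishes unless $|x|<2$ and $|y|>1$, in which case $h(y)\le1$. Thus
$$
R\le\mathcal A\int_{|x|<2}h(x)\,dx\int\frac{\min\{1,|z|^2\}}{|z|^{d+\alpha}}\,dz<\infty=\mathcal E_2[u].
$$
So the exception in (a) cannot be dropped. ∎

## References

1. K. Bogdan, B. Dyda, P. Kim, *Hardy inequalities and non-explosion results for semigroups*, Potential Anal. 44 (2016), 229–247.
2. K. Bogdan, B. Dyda, A. Szczukiewicz, *Critical fractional Hardy inequalities*, arXiv:2608.24389.
3. K. Bogdan, S. Gupta, K. Kaleta, A. Szczukiewicz, *Critical discrete Hardy inequalities in $L^p$*, arXiv:2608.30551.
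4. K. Bogdan, T. Jakubowski, J. Lenczewska, K. Pietruska-Pałuba, *Optimal Hardy inequality for the fractional Laplacian on $L^p$*, J. Funct. Anal. 282 (2022), 109395; arXiv:2103.06550.
5. E. H. Lieb, M. Loss: see [10].
6. R. L. Frank, E. H. Lieb, R. Seiringer, *Hardy–Lieb–Thirring inequalities for fractional Schrödinger operators*, J. Amer. Math. Soc. 21 (2008), 925–950.
7. R. L. Frank, R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008), 3407–3430.
8. I. W. Herbst, *Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$*, Comm. Math. Phys. 53 (1977), 285–294.
9. M. Kijaczko, J. Lenczewska, *Sharp Hardy inequalities for Sobolev–Bregman forms*, arXiv:2109.01704.
10. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
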